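\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{microtype}
\DeclareMathOperator{\tw}{tw}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand*{\qed}{\hbox{}\hfill$\Box$}
\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\qed\medskip}

\begin{document}

\begin{center}
  {\LARGE A short proof of the surface duality bound\\[1mm]
    for tree-width}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\medskip

\noindent\textbf{Abstract}

Robertson and Seymour stated that taking the dual of a plane graph
changes its tree-width by at most one.  Mazoit proved a sharp
extension of this statement to hypergraphs on arbitrary surfaces.  We
give a short and self-contained proof of his theorem.  It consists of
an extremal choice of a tree and one application of Euler's formula,
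and it never modifies the hypergraph or the surface.

\medskip\hrule

\section{Introduction}

Tree-width, which goes back to Halin~\cite{Ha76} and to Robertson and
Seymour~\cite{RS84}, measures how far a graph is from being a tree.
It is natural to ask how it behaves when the vertices and the faces of
an embedded graph exchange their roles.  In~\cite{RS84}, Robertson and
Seymour announced, without proof, that in the plane it changes by at
most one.

The first proof is in a manuscript of Lapoire~\cite{La96}, which deals
with hypergraphs on orientable surfaces.  Shorter arguments for the
plane were found by Bouchitt\'e, Mazoit and Todinca~\cite{BMT03} and
by Mazoit~\cite{Ma04}.  Mazoit~\cite{Ma12} then settled the general
case.  Write $k_\Sigma$ for the Euler genus of a surface $\Sigma$, and
$\alpha_{\Lambda^*}$ for the largest size of an edge of the dual
$\Lambda^*$ of $\Lambda$.

\begin{theorem}[Mazoit]\label{thm}
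  Every 2-cell embedding $\Lambda$ of a hypergraph on a surface
  $\Sigma$ satisfies
  \[
    \tw(\Lambda^*)\leq\max\{\tw(\Lambda)+1+k_\Sigma,\
    \alpha_{\Lambda^*}-1\}.
  \]
\end{theorem}

We give a new proof of this theorem.  The overall plan is that
of~\cite{Ma12}: find an optimal partitioning tree whose nodes cut the
surface into three connected regions, with a few harmless exceptions,
and then bound the dual bags with Euler's formula.  We also take
from~\cite{Ma12} Lemma~\ref{lem:tree} and the use of a radial
embedding to define connectivity.  What changes is how the two steps
are carried out.
\begin{itemize}
\item In~\cite{Ma12}, the tree comes from an induction with three
  cases, which contracts embedded hypergraphs and merges their trees.
  This requires a theory of radial embeddings for embeddings that are
  not 2-cell.  We instead refine a single tree for as long as
  possible, using one rule (Lemmas~\ref{lem:pair}
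  and~\ref{lem:split}).
\item In~\cite{Ma12}, each of the three regions is contracted to make
  Euler's formula applicable, and the surface is cut and capped to
  keep the faces discs.  We instead count the vertices and edges of
  the graph that lies \emph{between} the regions
  (Lemma~\ref{lem:count}).  The shape of the regions is then
  irrelevant.
\end{itemize}

Two other ingredients are borrowed.  The choice of a vertex in
Lemma~\ref{lem:pair} is the usual way of finding a simplicial vertex
in a chordal graph (see~\cite{Di61, Ga74}).  Decomposing the medial
graph along cuts with two connected sides is an idea of Seymour and
Thomas~\cite{ST94}, which has been used on general surfaces
in~\cite{RST14, MPW26}.  For the companion problem about branch-width,
see~\cite{KLPSZ23}.  Our proof relies on no result from these papers.

Section~\ref{sec:prelim} fixes the notation, and
Section~\ref{sec:upper} contains the proof.  In
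Section~\ref{sec:examples}, we add a small example for each surface
which shows that the bound is sharp.

\section{Preliminaries}\label{sec:prelim}

Graphs and hypergraphs are finite and may have parallel edges.  A
\emph{tree-decomposition} of a hypergraph $H$ assigns a set of
vertices, called a \emph{bag}, to each node of a tree.  Each edge of
$H$ must lie in some bag, and for each vertex, the nodes whose bags
contain it must form a non-empty subtree.  The \emph{width} is the
largest size of a bag minus one, and $\tw(H)$ is the least possible
width.

Surfaces are compact, connected and without boundary.  A graph
embedded on $\Sigma$ is \emph{2-cell} if each of its faces is an open
disc.  Such a graph is connected, and if it has $n$ vertices, $m$
edges and $f$ faces, then Euler's formula reads $n-m+f=2-k_\Sigma$
(see~\cite{MT01}).

An \emph{embedding $\Lambda$ of a hypergraph} is given by an embedding
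of its bipartite incidence graph.  One colour class is the vertex set
$V$.  The other consists of a \emph{centre} for each edge $e\in E$,
which is joined by one or more \emph{half edges} to each vertex of
$e$.  The set $F$ of \emph{faces} of $\Lambda$ is that of the
incidence graph, and $\Lambda$ is \emph{2-cell} if this graph is.  In
that case the \emph{dual} $\Lambda^*$ is drawn by putting a vertex in
each face and joining it to each occurrence of a centre on the
boundary walk of the face.  Thus $\Lambda^*$ has vertex set $F$, and
for each $e\in E$ it has an edge $e^*$, the set of faces incident with
the centre of $e$.  The dual is 2-cell, and $(\Lambda^*)^*=\Lambda$.

\section{The upper bound}\label{sec:upper}

We fix a 2-cell embedding $\Lambda$ on $\Sigma$.  If $E$ is empty,
then $\Lambda$ and $\Lambda^*$ are single vertices.  If $E$ has one or
two elements, then the sets $e^*$ are the bags of a tree-decomposition
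of $\Lambda^*$.  Theorem~\ref{thm} holds in both cases, so we assume
that $|E|\geq 3$.

\subsection{Partitioning trees}

Let $\mu$ be a partition of $E$.  Its \emph{border} $\delta(\mu)$ is
the set of vertices $v$ such that the edges $e$ with $v\in e$ do not
all lie in one part.  Likewise, $\delta^*(\mu)$ is the set of faces
$f$ such that the edges $e$ with $f\in e^*$ do not all lie in one
part.  We abbreviate $\delta(\{A, E\setminus A\})$ to $\delta(A)$.
Note that $\delta(A)\subseteq\delta(\mu)$ for every $A\in\mu$.

A \emph{partitioning tree} is a tree $T$ whose leaves are the elements
of $E$ and whose internal nodes have degree at least three.  For an
internal node $t$, the components of $T-t$ define a partition
$\lambda_t$ of $E$.

\begin{lemma}\label{lem:tree}
  Give each leaf $e$ of a partitioning tree the bag $e^*$, and each
  internal node $t$ the bag $\delta^*(\lambda_t)$.  The result is a
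  tree-decomposition of $\Lambda^*$.
\end{lemma}
\begin{proof}
  Each edge of $\Lambda^*$ is a bag.  The nodes whose bags contain a
  face $f$ are those of the smallest subtree containing all the leaves
  $e$ with $f\in e^*$, and there is at least one such leaf.
\end{proof}

\subsection{Radial embeddings}

Put a vertex in each face of $\Lambda$, and join it to each occurrence
of an element of $V$ on the boundary walk of that face.  The new edges
form a bipartite graph $\Pi$ on $V\cup F$, the \emph{radial embedding}.
To avoid confusion with the edges of $\Lambda$, we call them
\emph{corners}.

The corners cut the faces of $\Lambda$ into sectors, each with one
occurrence of a centre on its boundary.  The sectors around the centre
of $e$, glued along the half edges of $e$, form an open disc $D_e$.
These discs are the faces of $\Pi$, so $\Pi$ is 2-cell.  The vertices
of $\Pi$ on the boundary of $D_e$ are the elements of $e\cup e^*$.

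If a corner has $D_e$ on one side and $D_{e'}$ on the other, we call
$e$ and $e'$ its \emph{sides}; they may be equal.  The \emph{medial
  graph} has vertex set $E$, and joins the two sides of each corner.
It is the dual of $\Pi$, so it is connected.  A subset of $E$ is
\emph{$\Pi$-connected} if it induces a connected subgraph of the
medial graph.  A corner \emph{crosses} a partition $\mu$ of $E$ if its
sides are in different parts.

\begin{lemma}\label{lem:border}
  The ends of the corners that cross $\mu$ are exactly the elements of
  $\delta(\mu)\cup\delta^*(\mu)$.  Each of these elements is an end of
  at least two such corners.
\end{lemma}
\begin{proof}
  Turn once around a vertex $x$ of $\Pi$.  The discs $D_e$ that we
  visit are those with $x\in e\cup e^*$, and the part containing $e$
  changes exactly when we pass a corner that crosses $\mu$.  So it
  changes if and only if $x\in\delta(\mu)\cup\delta^*(\mu)$.  In that
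  case it changes at least twice, because we end where we started.
\end{proof}

\subsection{Good trees}

Fix a tree-decomposition $\mathcal{T}$ of $\Lambda$ of width
$\tw(\Lambda)$.  A subset of $V$ is \emph{small} if it is contained in
a bag of $\mathcal{T}$.  A partition of $E$ is \emph{good} if each of
its parts $A$ is $\Pi$-connected and has a small border $\delta(A)$.
The border of the whole partition need not be small.  For example, the
partition into singletons is good, since $\delta(\{e\})\subseteq e$.

For a partition $\mu$, let $Q_\mu$ be the simple graph on the parts of
$\mu$ in which two distinct parts are adjacent if some corner has a
side in each.  It is connected, because the medial graph is.

\begin{lemma}\label{lem:pair}
  If $\mu$ is a good partition with at least two parts, then $Q_\mu$
  has an edge $XY$ such that $\delta(X)\cup\delta(Y)$ is small.
\end{lemma}
\begin{proof}
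  Root the tree of $\mathcal{T}$.  For $u\in V$, let $r(u)$ be the
  node closest to the root whose bag contains $u$.  Some corner
  crosses $\mu$, so $\delta(\mu)$ is not empty.  Choose
  $v\in\delta(\mu)$ with $r(v)$ as far from the root as possible.

  Suppose that $u\in\delta(\mu)$ and $v$ both lie in the bag of a node
  $t$.  Then $r(u)$ and $r(v)$ are on the path from the root to $t$,
  and by the choice of $v$, the node $r(v)$ is on the path from $r(u)$
  to $t$.  So $u$ is in the bag of $r(v)$.  Hence this bag contains
  every small subset of $\delta(\mu)$ that contains $v$.

  By Lemma~\ref{lem:border}, some corner at $v$ crosses $\mu$.  Let
  $X$ and $Y$ be the parts containing its sides.  Then $\delta(X)$ and
  $\delta(Y)$ are small subsets of $\delta(\mu)$ that contain $v$, so
  both lie in the bag of $r(v)$.
\end{proof}

\begin{lemma}\label{lem:split}
  If $\mu$ is a good partition with at least three parts, then one of
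  the following holds:
  \begin{enumerate}[i.]
  \item $\mu$ has exactly three parts and $\delta(\mu)$ is small;
  \item some part $Z$ is an end of every edge of $Q_\mu$;
  \item there is a good partition $\{A,B\}$ of $E$ such that each of
    $A$ and $B$ is a union of at least two parts of $\mu$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $XY$ be given by Lemma~\ref{lem:pair}.  Suppose first that some
  component of $Q_\mu-\{X,Y\}$ contains an edge.  Let $A$ be the union
  of the parts in this component, and let $B=E\setminus A$.  The set
  $A$ is $\Pi$-connected.  So is $B$, because $X$ and $Y$ are adjacent
  and every component of $Q_\mu-\{X,Y\}$ has a neighbour in $\{X,Y\}$.
  A corner that crosses $\{A,B\}$ has one side in $A$ and the other in
  $X$ or $Y$.  By Lemma~\ref{lem:border},
  $\delta(A)=\delta(B)\subseteq\delta(X)\cup\delta(Y)$, and iii holds.

  Otherwise every edge of $Q_\mu$ has an end in $\{X,Y\}$.  By
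  Lemma~\ref{lem:border}, the whole border
  $\delta(\mu)=\delta(X)\cup\delta(Y)$ is then small, so \emph{every}
  edge of $Q_\mu$ satisfies the conclusion of Lemma~\ref{lem:pair}.
  If $Q_\mu$ has two disjoint edges, we apply the first paragraph to
  one of them and obtain iii.  If not, then $Q_\mu$ is a triangle or a
  star, which gives i or ii.
\end{proof}

\begin{theorem}\label{th:tree}
  There is a partitioning tree in which every internal node $t$
  satisfies one of the following:
  \begin{enumerate}[(a)]
  \item $\lambda_t$ has three parts, each of them $\Pi$-connected, and
    $\delta(\lambda_t)$ is small;
  \item $\delta(\lambda_t)\subseteq e$ and
    $\delta^*(\lambda_t)\subseteq e^*$ for some $e\in E$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Call a partitioning tree \emph{good} if all its partitions
  $\lambda_t$ are good.  The tree with one internal node is good, and
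  no partitioning tree has more than $|E|-2$ internal nodes.  Choose a
  good tree $T$ with as many internal nodes as possible, and apply
  Lemma~\ref{lem:split} to one of its partitions $\lambda_t$.  Outcome
  i gives (a).

  In outcome ii, the parts other than $Z$ are pairwise non-adjacent
  and there are at least two of them, so $E\setminus Z$ is not
  $\Pi$-connected.  Let $s$ be the neighbour of $t$ in the direction
  of $Z$.  If $s$ were internal, then $E\setminus Z$ would be a part
  of the good partition $\lambda_s$.  So $s$ is a leaf $e$, and
  $Z=\{e\}$.  Every corner that crosses $\lambda_t$ thus has $e$ as a
  side, and Lemma~\ref{lem:border} gives (b).

  In outcome iii, replace $t$ by two adjacent nodes.  Attach to the
  first the components of $T-t$ that make up $A$, and to the second
  those that make up $B$.  Both new nodes have degree at least three.
  Each part of their partitions is $A$, $B$ or a part of $\lambda_t$,
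  and the partitions at the other nodes are unchanged.  The new tree
  is therefore good, which contradicts the choice of $T$.
\end{proof}

\subsection{Good trees and duality}

It remains to bound the dual bags at the nodes of type (a).

\begin{lemma}\label{lem:count}
  If $\mu$ is a partition of $E$ into $p\geq2$ parts, each of them
  $\Pi$-connected, then
  \[
    |\delta^*(\mu)|\leq|\delta(\mu)|+p-2+k_\Sigma.
  \]
\end{lemma}
\begin{proof}
  Let $\Theta$ be the subgraph of $\Pi$ formed by the corners that
  cross $\mu$ and their ends.  It is not empty.  Let it have $n$
  vertices, $m$ edges and $f$ faces on $\Sigma$.  Every corner has
  exactly one end in $F$, so Lemma~\ref{lem:border} gives
  \[
    n=|\delta(\mu)|+|\delta^*(\mu)|
    \qquad\text{and}\qquad
    m\geq2|\delta^*(\mu)|.
  \]
  Each face of $\Theta$ contains some disc $D_e$.  If the two sides of
  a corner are in the same part, then this corner is not in $\Theta$,
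  and their discs are in the same face of $\Theta$.  As the parts are
  $\Pi$-connected, it follows that $f\leq p$.

  Although $\Theta$ may be disconnected and its faces may not be
  discs, it satisfies Euler's inequality $n-m+f\geq2-k_\Sigma$.  To
  recall why, grow $\Theta$ into the connected graph $\Pi$, adding at
  each step an edge with an end already present.  Either the edge
  brings a new vertex and splits no face, or it brings no new vertex
  and increases the number of faces by at most one.  So $n-m+f$ never
  increases, and its final value is $2-k_\Sigma$.

  Altogether,
  $2-k_\Sigma\leq n-m+f\leq|\delta(\mu)|-|\delta^*(\mu)|+p$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm}.}
Take the tree of Theorem~\ref{th:tree}, and turn it into a
tree-decomposition of $\Lambda^*$ by Lemma~\ref{lem:tree}.  The bag of
a leaf or of a node of type (b) lies in an edge of $\Lambda^*$, so it
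has at most $\alpha_{\Lambda^*}$ elements.  At a node $t$ of type (a),
Lemma~\ref{lem:count} with $p=3$ gives
\[
  |\delta^*(\lambda_t)|\leq|\delta(\lambda_t)|+1+k_\Sigma
  \leq\tw(\Lambda)+2+k_\Sigma.
\]
The width is thus at most
$\max\{\tw(\Lambda)+1+k_\Sigma,\ \alpha_{\Lambda^*}-1\}$.\qed

\section{Examples attaining the bound}\label{sec:examples}

Mazoit~\cite{Ma12} showed that the bound is attained on every surface,
even by minimum genus embeddings of graphs.  We do not reprove this
separate result.  For hypergraphs, however, the count of
Lemma~\ref{lem:count} suggests a very small example.

\begin{theorem}
  Every surface $\Sigma$ carries a 2-cell embedding $\Lambda$ of a
  hypergraph with three edges such that
  $\tw(\Lambda^*)=\tw(\Lambda)+1+k_\Sigma>\alpha_{\Lambda^*}-1$.
\end{theorem}
\begin{proof}
  Start with a triangle on the sphere.  Whenever we add a crosscap or
  a handle inside a face, we can cut this face back into a disc with
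  one or two new edges, respectively, drawn between two distinct
  vertices of its boundary.  We thus obtain a 2-cell loopless graph
  $K$ on $\Sigma$ which has three vertices and contains a triangle.
  If $K$ has $m$ edges and $f$ faces, then $m=f+1+k_\Sigma$.

  Subdivide each edge of $K$ once, and regard the three original
  vertices as centres.  This defines a 2-cell embedding $\Lambda^*$ of
  a hypergraph with $m$ vertices, whose dual $\Lambda$ has $f$
  vertices.  Any two edges of $K$ share an end, so any two vertices of
  $\Lambda^*$ lie in a common edge.  Hence
  \[
    \tw(\Lambda^*)=m-1=f+k_\Sigma\geq\tw(\Lambda)+1+k_\Sigma.
  \]
  No vertex of $K$ meets all three edges of the triangle, so
  $\alpha_{\Lambda^*}<m$, that is,
  $\alpha_{\Lambda^*}-1<\tw(\Lambda^*)$.  Theorem~\ref{thm} now forces
  equality above.
\end{proof}

\section{Conclusion and open questions}

With the bags $e$ and $\delta(\lambda_t)$, the tree of
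Theorem~\ref{th:tree} is a tree-decomposition of $\Lambda$, by the
argument of Lemma~\ref{lem:tree}.  All these bags are small.  We
therefore also recover the stronger conclusion of~\cite{Ma12}, that
one partitioning tree is optimal for $\Lambda$ and meets the bound of
Theorem~\ref{thm} for $\Lambda^*$.  Mazoit asked whether such a tree
can always be chosen to be optimal for both.  Our argument looks at a
tree-decomposition of only one of the two hypergraphs, and leaves this
question unanswered.

\end{document}
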